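# Pawn games are EXPTIME-complete with one vertex per pawn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawn games are graph games in which the control of vertices changes during the play. Avni, Ghorpade and Guha proved that always-grabbing pawn games are EXPTIME-complete when a pawn may own arbitrarily many vertices. We prove that they are EXPTIME-complete when every pawn owns exactly one vertex. We also settle the other two unclassified cases, including their open problem on $k$-grabbing, and find the exact amount of sharing at which each mechanism becomes hard. Finally, we show that optional-grabbing games with one vertex per pawn reduce to ordinary games of linear size, for parity, mean-payoff and discounted objectives.

## 1. The model, previous results and new results

A *pawn game* [1] is played by Player 1 (he) and Player 2 (she) on a finite directed graph without dead ends. Write $\bar i=3-i$. Each vertex is *owned* by a nonempty set of *pawns*, and each pawn is *held* by one player. A configuration $(v,P)$ gives the position of a token and the set of pawns held by Player 1. He *controls* $v$ if he holds at least one of its owners; otherwise Player 2 controls $v$.

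In each turn, the player $i$ who controls the current vertex moves the token along an edge. A pawn may then change hands, according to one of four mechanisms.

- **Optional grabbing:** Player $\bar i$ may grab one pawn from Player $i$.
- **Always grabbing:** Player $\bar i$ must grab one pawn from Player $i$.
- **Grab-or-give:** Player $\bar i$ must either grab one pawn from Player $i$ or give one to Player $i$.
- **$k$-grabbing:** whoever moved, Player 1 may grab one pawn, at most $k$ times in the play. The number $k$ is part of the input.

Except in Theorem 3, Player 1 wins if and only if the token reaches a target vertex. The problem is to decide the winner from a given configuration.

There are three classes of ownership. In **OVPP** (one vertex per pawn), pawns and vertices are in bijection, and we identify them. In **MVPP**, each vertex has one owner, but a pawn may own many vertices. In **OMVPP**, ownership is unrestricted.

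### Previous results

The best bounds I know of are those of Avni, Ghorpade and Guha [1]. They prove that all the problems are in EXPTIME, and they prove every entry below that is not in bold. The recent work [2] concerns a different model, in which control is assigned at random.

| | OVPP | MVPP | OMVPP |
|---|---|---|---|
| always grabbing | **EXPTIME-complete** (was: in EXPTIME) | EXPTIME-complete | EXPTIME-complete |
| optional grabbing | in P | EXPTIME-complete | EXPTIME-complete |
| grab-or-give | in P | in P | **EXPTIME-complete** (was: in EXPTIME) |
| $k$-grabbing | in P | **PSPACE-complete** (was: NP-hard, in PSPACE) | PSPACE-complete |

The EXPTIME-hardness proofs in [1] use pawns that own unboundedly many vertices. The gap for MVPP $k$-grabbing is posed as an open problem in [1, §7], which also asks about parity and quantitative objectives.

### New results

**Theorem 1.** OVPP always-grabbing games are EXPTIME-complete.

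So with one vertex per pawn, making the grab compulsory turns a problem in P into one that is provably not in P.

**Theorem 2.**

- (a) MVPP optional-grabbing games are EXPTIME-complete even if each pawn owns at most two vertices.
- (b) OMVPP grab-or-give games are EXPTIME-complete, even if each vertex has at most two owners.
- (c) MVPP $k$-grabbing games are PSPACE-complete, even if each pawn owns at most two vertices.

In each part, replacing "two" by "one" gives a problem in P, by [1].

**Theorem 3.** Given an OVPP optional-grabbing game on $(V,E)$ and an initial configuration, one can build in linear time an ordinary turn-based game with $4|V|$ positions that has the same discounted value, the same mean-payoff value and the same parity winner.

The upper bounds in Theorems 1 and 2 are from [1], so we prove only hardness. We borrow two devices from [1]: an edge to a sink that forces a player to take control of a vertex, and isolated vertices that supply harmless grabs.

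**Idea of Theorem 1.** A pawn stores a bit, namely who holds it. The natural way to use this bit needs one vertex for writing it and another for testing it. To make one vertex do both jobs, we use $|P|$ as a counter. It falls when Player 1 moves and rises when Player 2 moves. Before a test, we drive it so low that Player 2 must grab a pawn that is dangerous for her. We then drive it high, giving her a large reserve of harmless grabs. These two changes make two previously losing exits of the memory vertex winning, one for each player. Afterwards, whoever holds that vertex loses when the token arrives there.

## 2. Two auxiliary games

### Word games

A *word game* is given by a word $x^0\in\{0,1\}^n$ and a Boolean circuit $C(x,y)$ with $2n$ inputs. Initially the current word is $x=x^0$. A round goes as follows.

1. If $x_n=1$, Player 1 wins.
2. Otherwise Player 2 chooses $y_1$, and then Player 1 chooses $y_2,\dots,y_n$.
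3. If $C(x,y)=0$, Player 2 wins. Otherwise $y$ becomes the current word.

Player 2 wins infinite plays.

**Lemma 4.** Deciding the winner of a word game is EXPTIME-hard.

*Proof.* EXPTIME equals alternating polynomial space [4]. Take an alternating polynomial-space machine in which each nonhalting configuration has two successors, numbered 0 and 1. Let bits $2,\dots,n-1$ of a word encode a configuration, and let bit $n$ say whether it is accepting. Let $x^0$ encode the initial configuration. The circuit checks that $y$ correctly encodes a successor of the configuration in $x$, and that this is successor number $y_1$ if the configuration in $x$ is universal. Player 1 wins exactly when the machine accepts. ∎

We store words in three *registers*, indexed by $\tau\in\mathbb Z_3$. Register $\tau$ consists of Boolean variables $u(\tau,r,b)$ for $1\le r\le n$ and $b\in\{0,1\}$. It *stores* $x$ if $u(\tau,r,b)$ is true exactly when $x_r=b$. It is *empty* if all its variables are false. We use two monotone circuits of polynomial size for each $\tau$.

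- $N_\tau$ is the OR of the variables of register $\tau$.
- $C_\tau$ has value $C(x,y)$ whenever registers $\tau$ and $\tau+1$ store $x$ and $y$. To obtain it, compute both polarities of each gate of $C$ by De Morgan's laws.

A monotone circuit is played in the usual way. Starting at the output, Player 1 chooses an input of each OR gate, and Player 2 an input of each AND gate. If the circuit is true, Player 1 can force the play to a true variable. Otherwise Player 2 can force it to a false one.

### Switch games

A *switch game* has a finite set $U$ of *switches*, a state $h:U\to\{1,2\}$ with initial value $h_0$, and a finite set of nodes, one of which is initial. Each switch $u$ has two designated nodes $\mathrm{next}_1(u)$ and $\mathrm{next}_2(u)$. The nodes are of three kinds.

- A *choice node* belongs to a player, who selects one of its successors.
- For each $u$ and $i$ there is exactly one node $\mathrm{offer}_i(u)$. There Player $i$ may *accept*, setting $h(u):=i$, or leave $h$ unchanged. The play continues at $\mathrm{next}_{h(u)}(u)$.
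- For each $u$ there is one node $\mathrm{test}(u)$. There the play ends and Player $h(u)$ **loses**.

Player 2 wins infinite plays. Word games and switch games are reachability games on finite state spaces, so they are determined.

**Lemma 5.** Deciding the winner of a switch game is EXPTIME-hard.

*Proof.* We reduce from word games. The switches are the register variables, with $u$ true when $h(u)=2$. Include the circuits $N_\tau$ and $C_\tau$, with choice nodes as gates and test nodes as inputs. Entering a circuit is then winning for Player 1 if it is true, and for Player 2 otherwise.

List register $\tau$ as $e_{\tau,1},\dots,e_{\tau,2n}$. Write $R_{\tau,r}=\mathrm{offer}_1(e_{\tau,r})$ for $r\le 2n$, and $R_{\tau,2n+1}=S_{\tau+1}$. The remaining choice nodes are these.

| Node | Player | Successors |
|---|---|---|
| $S_\tau$ | 1 | $\mathrm{test}(u(\tau,n,1))$ and $W_{\tau+1,1}$ |
| $W_{\tau,r}$, $r\le n$ | 2 if $r=1$, otherwise 1 | $\mathrm{offer}_2(u(\tau,r,b))$ for $b=0,1$ |
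| $\mathrm{next}_2(u(\tau,r,b))$ | 2 | $N_{\tau-1}$ and $W_{\tau,r+1}$ |
| $W_{\tau,n+1}$ | 2 | $C_{\tau-1}$ and $R_{\tau-1,1}$ |
| $\mathrm{next}_1(e_{\tau,r})$ | 1 | $N_{\tau-1}$ and $R_{\tau,r+1}$ |

The play starts at $S_0$, with $x^0$ in register 0 and the other registers empty.

Say that Player $i$ *refuses* if the play passes $\mathrm{offer}_i(u)$ and $h(u)$ remains $\bar i$. Suppose the play is at $S_\tau$, register $\tau$ stores $x$, and the other registers are empty. If nobody refuses or enters a circuit or test, then:

1. the players write a word $y$ into register $\tau+1$, choosing its bits as in the word game;
2. register $\tau$ is erased;
3. the play reaches $S_{\tau+1}$, with $y$ in register $\tau+1$ and the other registers empty.

During the writing, both next nodes of the offered switch lead to $N_\tau$, which is true. So Player 2 loses by entering $N_\tau$. She also loses by refusing, since the play then goes to $\mathrm{next}_1$ of the switch, where Player 1 enters $N_\tau$.

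During the erasing, both next nodes lead to $N_{\tau-1}$, which is false. So Player 1 loses by entering $N_{\tau-1}$. He also loses by refusing, since Player 2 then enters it.

Two other options remain. At $S_\tau$, Player 1 may take the test, which he wins exactly when $x_n=1$. After the writing, Player 2 may enter $C_\tau$, which she wins exactly when $C(x,y)=0$.

Thus the winner of the word game wins the switch game. That player follows a winning word strategy, accepts all offers, and enters a test or circuit exactly when doing so wins. ∎

## 3. Simulating a switch game with pawns

This section applies to both optional and always grabbing.

Fix a switch game. Give each node a *type*: a choice node of Player $i$ has type $i$, the node $\mathrm{offer}_i(u)$ has type $\bar i$, and $\mathrm{test}(u)$ has type 1. By inserting choice nodes with a single successor, we may assume that:

- the initial node has type 1;
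- each successor of a choice node has the opposite type;
- the nodes $\mathrm{next}_i(u)$ are distinct choice nodes, and $\mathrm{next}_i(u)$ has type $\bar i$.

### The core

Our graphs have two sinks $t_1,t_2$, each with only a self-loop. The target is $t_1$, so reaching $t_i$ wins for Player $i$.

An *$i$-post* is a vertex with an *escape edge* to $t_{\bar i}$. Player $i$ loses if the opponent controls it when the token is there.

A *link* $a\Rightarrow b$ from an $i$-post $a$ to a $\bar i$-post $b$ is a path of two edges through a fresh vertex, called an *$i$-relay*. The only successor of this relay is $b$.

The *core* is the following graph.

- Each node of the switch game becomes a post of its type.
- Each edge leaving a choice node becomes a link.
- Each switch $u$ becomes a vertex, with edges $\mathrm{offer}_i(u)\to u$ and $u\to\mathrm{next}_i(u)$ for $i=1,2$.

Each core vertex has its own pawn. We will extend the core in two ways. In both, every post has a non-escape edge, every edge between posts joins opposite types, and no outgoing edges are added to relays or switches.

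Initially the token is on the initial post, which Player 1 holds. Each $i$-relay is held by Player $i$, and each switch $u$ by Player $h_0(u)$.

### Regular play

A move by Player $i$ is *regular* if it leaves an $i$-post along a non-escape edge, or goes from a relay or switch to a $\bar i$-post. In particular:

- only Player $i$ can move regularly from an $i$-relay;
- Player $i$'s regular move from a switch $u$ goes to $\mathrm{next}_i(u)$;
- a regular move onto an $i$-post is made by Player $\bar i$.

Player $j$ is *careful* if the following hold.

- **(C1)** When the opponent moves onto a $j$-post that Player $j$ does not hold, Player $j$ grabs it.
- **(C2)** Player $j$ never has to move from a $\bar j$-relay.

**Lemma 6.** Suppose Player $j$ is careful, all moves so far have been regular, and the token is on a post, relay or switch. If Player $j$ is to move, then a regular move or a move to $t_j$ is available. If the opponent is to move and moves irregularly, Player $j$ can win.

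*Proof.* Player $j$ has a regular move at a $j$-post, a $j$-relay or a switch, and can escape to $t_j$ at a $\bar j$-post. By (C2) there is no other case.

Suppose the opponent moves irregularly from $v$. By (C1) and the initial configuration, $v$ is not a $j$-post. If $v$ is a $\bar j$-post, the move is the escape to $t_j$. If $v$ is a relay or switch, the move ends on a $\bar j$-post. Player $j$ grabs that post if necessary and escapes to $t_j$. ∎

So to show that a careful strategy with regular moves wins, it suffices to consider plays in which every move is regular. We do this from now on.

### The simulating strategy

Under optional grabbing, to *pass* is to grab nothing. Under always grabbing, a *pass* by Player $j$ is a grab of any pawn that is neither a switch nor a $\bar j$-relay. In that case we will have to check that passes are available.

Let $\sigma$ be a winning strategy of Player $j$ in the switch game. The *simulating strategy* of Player $j$ maintains a virtual play of the switch game, with state $h$.

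- At Player $j$'s choice nodes, take the link selected by $\sigma$.
- When the token enters $u$ from $\mathrm{offer}_j(u)$, the grab belongs to Player $j$. Update $h(u)$ according to $\sigma$. If now $h(u)=j$ and the opponent holds $u$, grab $u$.
- When the token enters $u$ from $\mathrm{offer}_{\bar j}(u)$, the grab belongs to the opponent. Record an acceptance if and only if the opponent holds $u$ after that grab.
- Make the grabs required by (C1). On all other occasions, pass.

This strategy never grabs a $\bar j$-relay, so it is careful. The opponent's grabs are unrestricted.

**Lemma 7.** As long as the play is regular, stays in the core, and passes are available, the visited posts form a play consistent with $\sigma$. If this play reaches $\mathrm{test}(u)$, then Player $\bar j$ holds $u$.

*Proof.* The following invariant holds: *if $h(u)=\bar j$, then Player $\bar j$ holds $u$.* It is true initially. The value $h(u)$ becomes $\bar j$ only when the opponent holds $u$, and Player $j$ grabs $u$ only when $h(u)=j$.

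Next, the player who moves from a switch $u$ is always Player $h(u)$. If $h(u)=\bar j$, this is the invariant. If $h(u)=j$ and the token came from $\mathrm{offer}_j(u)$, Player $j$ has made sure to hold $u$. If $h(u)=j$ and it came from $\mathrm{offer}_{\bar j}(u)$, no acceptance was recorded, so again Player $j$ holds $u$.

The regular move from $u$ therefore goes to $\mathrm{next}_{h(u)}(u)$, as in the switch game. Since $\sigma$ is winning, $h(u)=\bar j$ if $\mathrm{test}(u)$ is reached, and the invariant gives the last claim. ∎

### Proof of Theorem 2(a)

Add to the core a vertex $w$ with edges to $t_1$ and $t_2$. For each switch $u$, add a vertex $u'$ owned by the same pawn as $u$, with edges $\mathrm{test}(u)\to u'\to w$. All other pawns own one vertex. Pawns whose initial holder has not been specified go to Player 2.

The winner $j$ of the switch game uses the simulating strategy. If no test is reached, the virtual play is infinite, so $j=2$ and she wins. If $\mathrm{test}(u)$ is reached, the opponent holds $u$ by Lemma 7. Player $j$ does not grab it, so the opponent must move from $u'$ to $w$. Player $j$ grabs $w$ if necessary and moves to $t_j$. The result follows from Lemma 5. ∎

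## 4. Proof of Theorem 1

### Construction

A *drain* and a *fill* of length $\ell$ are paths of the following forms, where the $a_r$ are 1-posts and the $b_r$ are 2-posts:

$$\text{drain:}\quad a_0\Rightarrow b_1\to a_1\Rightarrow b_2\to\cdots\Rightarrow b_\ell\to a_\ell,$$

$$\text{fill:}\quad a_0\to b_1\Rightarrow a_1\to b_2\Rightarrow\cdots\to b_\ell\Rightarrow a_\ell.$$

Their inner vertices are fresh. A drain has $\ell$ relays, all of them 1-relays; we call them *fuses*. The relays of a fill are 2-relays. We concatenate paths by identifying endpoints.

Let $m=|U|$, and let $\rho$ be the number of 1-relays in the core. Put

$$L=\rho+m+3,\qquad M=(m+1)L.$$

Add the following to the core.

- **(T)** For each switch $u$: a drain $D_u$ of length $L$ starting at $\mathrm{test}(u)$, followed by a fill of length $L+M$ ending at $\mathrm{offer}_2(u)$.
- **(Y)** One drain $D_*$ of length $M$ starting at a fresh 1-post $y_0$, followed by a fill of length $M$ ending at a fresh 1-post $y$. Add an edge from $y$ to every fuse of $D_*$, and a link $\mathrm{next}_1(u)\Rightarrow y_0$ for each $u$.
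- **(Z)** For each $u$: a fill of length $M$ from $\mathrm{next}_2(u)$ to a common fresh 1-post $z$. Add an edge from $z$ to every fuse of every drain.

The number of fuses is $F=mL+M$. The total number of switches and 1-relays is

$$K=m+\rho+F.$$

Every vertex has its own pawn. Player 1 starts with the initial post, all 1-relays and the switches with $h_0(u)=1$. These are at most $K+1$ pawns. Add isolated vertices with self-loops, held by him, until he holds exactly $K+2$ pawns. Add $K+2M+3$ further isolated vertices. Player 2 holds these and all remaining pawns.

This OVPP game is constructible in polynomial time. We show that it has the same winner as the switch game.

### The level

Define the *level* of a configuration by

$$\Lambda(v,P)=|P|-K-1+\delta(v),$$

where $\delta$ is $-1$ on 1-posts, $0$ on relays and switches, and $+1$ on 2-posts. The initial level is 0.

A move of Player 1, together with the ensuing grab, lowers $|P|$ by one. If the move is regular, it raises $\delta$ by one, except that a direct edge between posts raises $\delta$ by two. For Player 2 the signs are reversed. So in regular play the level changes only on direct edges between posts. It rises by one from a 1-post to a 2-post, and falls by one from a 2-post to a 1-post. We obtain three facts.

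**(F1)** The level is constant in the core and along links. A drain of length $\ell$ lowers it monotonically by $\ell$. A fill of length $\ell$ raises it monotonically by $\ell$.

**(F2)** If Player 1 moves regularly from a configuration of level at least 0, then Player 2 can pass. Indeed, $\delta\le0$ there, so $|P|\ge K+1$, and some pawn in $P$ is neither a switch nor a 1-relay.

**(F3)** If the level is at most $2M$, then Player 2 holds an isolated vertex, since $|P|\le K+2M+2$.

### If Player 1 wins the switch game

He uses the simulating strategy, and always passes by grabbing an isolated vertex. In the plays described below the level never exceeds $2M$, so (F3) makes this possible.

By Lemma 7 the play cannot stay in the core forever. Either Player 2 takes a link to $y_0$, or the play reaches some $\mathrm{test}(u)$. In both cases the level is 0. From then on Player 1 grabs only isolated vertices and the posts required by (C1). He remains careful, and any switch or fuse that Player 2 holds stays with her.

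*Case 1: the play reaches $y_0$.* At the end of $D_*$ the token is on a 1-post at level $-M$. Hence

$$|P|=K+2-M=m+\rho+mL+2=M-1.$$

So Player 2 holds one of the $M$ fuses of $D_*$. The play continues to $y$, and Player 1 moves to that fuse. Player 2 must now move from a 1-relay. This move is irregular, so Player 1 wins by Lemma 6.

*Case 2: the play reaches $\mathrm{test}(u)$.* By Lemma 7, Player 2 holds $u$. At the end of $D_u$,

$$|P|=K+2-L=F-1.$$

So she also holds some fuse. The play continues to $\mathrm{offer}_2(u)$ and then to $u$. She still holds $u$, and her regular move is to $\mathrm{next}_2(u)$. From this 1-post, Player 1 takes the fill to $z$, arriving at level $2M$. He moves to a fuse that she holds and wins as in Case 1.

### If Player 2 wins the switch game

We first identify configurations that are safe for her.

**Claim.** Suppose a regular play reaches $y_0$ or $z$ at level at least $M$, and Player 2 holds no 1-relay reachable from the token. Then she wins.

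*Proof.* She makes arbitrary regular moves, makes the grabs required by (C1), and otherwise passes. She thus acquires no 1-relay and is careful. A regular play never reaches $t_1$. By (F2), it remains to show that the level stays nonnegative.

An *excursion* begins when the token moves to a fuse from the first post of a drain, from $y$, or from $z$. It ends at the last post of the fill that follows that drain. In regular play the route of an excursion is forced. If the drain has length $\ell$, the level first falls by at most $\ell\le M$, and then rises by the length of the fill, which is at least $\ell$. Outside excursions the level never falls. By induction, the level is at least $M$ outside excursions and at least 0 during them. ∎

Player 2 starts with the simulating strategy. In the core the level is 0, so passes are available by (F2). If the play stays in the core forever, she wins. The simulating strategy never takes a link to $y_0$, so only two other cases arise.

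*Case 1: Player 1 takes a fill from some $\mathrm{next}_2(u)$ to $z$.* She continues to obey (C1) and otherwise to pass, which (F1) and (F2) allow. The play reaches $z$ at level $M$, and she holds no 1-relay. The Claim applies.

*Case 2: the play reaches $\mathrm{test}(u)$.* By Lemma 7, Player 1 holds $u$. Along $D_u$ and the following fill, Player 2 makes the grabs required by (C1). On every other occasion she **grabs the vertex that the token has just left**. This is always possible: Player 1 moved from that vertex, so he holds it.

In this way she acquires only posts, and fuses of $D_u$ that are behind the token. In particular she satisfies (C2), and she takes neither $u$ nor any fuse of $D_*$.

The play reaches $\mathrm{offer}_2(u)$ at level $M$, and she returns to obeying (C1) and otherwise passing. Player 1 moves to $u$. He still holds $u$ after her pass, so he moves on to $\mathrm{next}_1(u)$. From this 2-post she takes the link to $y_0$, arriving at level $M$. The only 1-relays reachable from $y_0$ are the fuses of $D_*$, and she holds none of them. The Claim applies.

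The two games therefore have the same winner, and Theorem 1 follows from Lemma 5. ∎

## 5. Grab-or-give: proof of Theorem 2(b)

We reduce from word games, using a graph in which every transfer at a post is forced. We use the sinks and posts of Section 3, but no relays.

The pawns are $c$, $g$, and $p(\tau,r,b)$ for $\tau\in\mathbb Z_3$, $1\le r\le n$ and $b\in\{0,1,\bot\}$. Cell $(\tau,r)$ *has value* $b$ if $p(\tau,r,b)$ is the only one of its three pawns held by Player 1. For $b\in\{0,1\}$, the variable $u(\tau,r,b)$ is now true when Player 1 holds $p(\tau,r,b)$.

The components are as follows.

- A *plain post* is a post owned by $c$ alone. The sinks are also owned by $c$.
- $\mathrm{set}(\tau,r,b)$, for $b\in\{0,1\}$, is a 1-post owned by $p(\tau,r,b)$, followed by a 2-post owned by $p(\tau,r,\bot)$.
- $\mathrm{clear}(\tau,r)$ is a 1-post owned by $p(\tau,r,\bot)$, followed by a 2-post owned by both $p(\tau,r,0)$ and $p(\tau,r,1)$.
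- The *probe* of $u(\tau,r,b)$ is a vertex owned by $p(\tau,r,b)$ and $g$, with edges to both sinks.

The graph consists of three rounds joined in a cycle. Round $\tau$ is:

1. Player 1 chooses between the probe of $u(\tau,n,1)$ and continuing.
2. For $r=1,\dots,n$, the player responsible for bit $r$ in the word game chooses $b$, and the token passes through $\mathrm{set}(\tau+1,r,b)$.
3. Player 2 chooses between entering $C_\tau$, whose inputs are probes, and continuing.
4. The token passes through $\mathrm{clear}(\tau,r)$ for $r=1,\dots,n$, and enters round $\tau+1$.

Every choice, including those at circuit gates, is made at a plain post of the chooser's type. Subdivide edges by plain posts so that consecutive posts have opposite types and probes are entered only from 1-posts.

The play starts at step 1 of round 0. Player 1 holds $c$ and $g$, the cells of register 0 spell $x^0$, and all other cells have value $\bot$.

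Suppose that so far Player $i$ has moved from every visited $i$-post, without escaping. When the token arrives at an $i$-post, the transfer then belongs to Player $i$. We check inductively that exactly one transfer gives Player $i$ control of it.

- *Plain posts.* Each set or clear component consists of one post of each type, so the plain posts along a play alternate in type. Hence the opponent holds $c$, and Player $i$ must grab it.
- *$\mathrm{set}(\tau,r,b)$.* The cell has value $\bot$. Player 1 must grab $p(\tau,r,b)$, and then Player 2 must grab $p(\tau,r,\bot)$. The cell now has value $b$.
- *$\mathrm{clear}(\tau,r)$.* The cell has a value $b\in\{0,1\}$. Player 1 must grab $p(\tau,r,\bot)$. Player 2 needs both owners of the next post, so she must grab $p(\tau,r,b)$. The cell now has value $\bot$.

A player who makes any other transfer loses, because the opponent escapes. A player who takes the escape edge of his or her own post also loses. So we may assume that all the forced transfers are made.

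When Player 1 moves to a probe, Player 2 has one transfer. If the variable is true, Player 1 holds both owners, keeps at least one, and moves to $t_1$. If it is false, she grabs $g$ and moves to $t_2$.

Thus each round simulates a round of the word game. Stopping in step 1 wins for Player 1 exactly when $x_n=1$. Stopping in step 3 wins for Player 2 exactly when $C(x,y)=0$. The winners coincide, and Lemma 4 applies. ∎

## 6. $k$-grabbing: proof of Theorem 2(c)

We modify the OMVPP reduction of [1, §6], replacing its overlapping clause vertices by a choice of literal. Deciding a quantified formula $Q_1x_1\cdots Q_nx_n\,\varphi$ with $\varphi$ in CNF is PSPACE-complete [6].

Besides the sinks, take vertices $q_1,\dots,q_{n+1}$, one vertex per clause, and two vertices $\alpha,\alpha'$ for each literal $\alpha$. The edges are:

- $q_r\to\alpha$, $\alpha\to q_{r+1}$ and $\alpha\to t_2$, for $\alpha\in\{x_r,\neg x_r\}$;
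- from $q_{n+1}$ to each clause;
- from each clause to $\alpha'$, for each of its literals $\alpha$;
- $\alpha'\to t_1$ and $\alpha'\to t_2$.

One pawn owns $\{\alpha,\alpha'\}$, and every other vertex has its own pawn. Player 1 initially holds exactly the clause vertices and the $q_r$ with $Q_r=\exists$. The play starts at $q_1$, and $k=n$.

Suppose the formula is true. Player 1 follows a winning assignment strategy and grabs each literal vertex $\alpha$ on arrival. Whichever clause Player 2 selects contains a chosen literal $\alpha$. He moves to $\alpha'$ and then to $t_1$.

Suppose the formula is false. Player 2 moves to $t_2$ whenever she can. She follows a falsifying strategy at the universal vertices she controls, and at $q_{n+1}$ selects a falsified clause if she can.

To reach $t_1$ against this strategy, Player 1 must control all $n$ visited literal vertices. This uses all his grabs. So Player 2 controls every universal vertex and $q_{n+1}$, and she selects a clause containing no chosen literal. She controls all successors of that clause and moves to $t_2$. Hence Player 1 cannot win. ∎

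## 7. Richer objectives: proof of Theorem 3

Objectives refer to the sequence $v_0,v_1,\dots$ of visited vertices. Given vertex weights $w$, Player 1 maximizes either the discounted sum $\sum_r\lambda^rw(v_r)$, where $0<\lambda<1$, or the lower limit of the average weight. Given vertex priorities, he wins the parity objective if the largest priority seen infinitely often is even.

Let $h_0(v)$ be the initial holder of $v$. Define an ordinary game $G^\circ$ with positions $(v,i)$ and $[v,i]$, for $v\in V$ and $i\in\{1,2\}$.

- The main position $(v,i)$ belongs to Player $i$. It has an edge to $[u,i]$ for each edge $v\to u$.
- The intermediate position $[u,i]$ belongs to Player $\bar i$. It has an edge to $(u,\bar i)$, and also one to $(u,i)$ if $h_0(u)=i$.

The play starts at $(v_0,h_0(v_0))$, and objectives are evaluated on the main positions. In effect, $G^\circ$ is the pawn game in which only the current vertex can be grabbed, and each grab is undone when the token leaves.

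**Discounted payoff.** Let $f(v,i)$ be the value of $G^\circ$ from $(v,i)$. The optimality equations are

$$f(v,1)=w(v)+\lambda\max_{v\to u}e_1(u),\qquad f(v,2)=w(v)+\lambda\min_{v\to u}e_2(u),$$

where

- if $h_0(u)=1$, then $e_1(u)=\min\{f(u,1),f(u,2)\}$ and $e_2(u)=f(u,1)$;
- if $h_0(u)=2$, then $e_1(u)=f(u,2)$ and $e_2(u)=\max\{f(u,1),f(u,2)\}$.

Call $u$ *hot* if $f(u,1)\ge f(u,2)$, and *cold* otherwise. Then $e_i(u)=f(u,\bar i)$ for hot $u$, and $e_i(u)=f(u,h_0(u))$ for cold $u$.

In the pawn game, let Player 1 always move to a successor maximizing $e_1$. When Player 2 moves to a hot vertex that she holds, he grabs it. He makes no other grabs.

Suppose Player $i$ moves to $u$ and Player $i'$ moves next. We claim that $f(u,i')\ge e_i(u)$. There are three cases.

- If $u$ is hot and $i=1$, or $u$ is cold and $h_0(u)=1$, then $e_i(u)$ is the smaller of $f(u,1)$ and $f(u,2)$.
- If $u$ is hot and $i=2$, his strategy ensures $i'=1$, so equality holds.
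- If $u$ is cold and $h_0(u)=2$, he has never grabbed $u$. So $i'=2$ and equality holds.

Writing $i_r$ for the player who moves from $v_r$, we get

$$f(v_r,i_r)\le w(v_r)+\lambda e_{i_r}(v_{r+1})\le w(v_r)+\lambda f(v_{r+1},i_{r+1}).$$

Iterating shows that the payoff is at least $f(v_0,h_0(v_0))$. Symmetrically, Player 2 keeps the payoff at most this number by minimizing $e_2$ and grabbing only hot vertices on arrival. So the discounted values agree for every $\lambda$.

**Mean payoff.** Both $G^\circ$ and the configuration graph of the pawn game are finite turn-based games in which main and intermediate positions alternate. Give intermediate positions weight 0. The usual discounted value with factor $\mu$ per step is then the value above with $\lambda=\mu^2$, and the usual mean payoff is half of ours. In a finite turn-based game, the mean-payoff value is the limit of $(1-\mu)$ times the discounted value as $\mu\to1$ [7]. So the mean-payoff values agree.

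**Parity.** We use the standard reduction to mean payoff [5]. Let $N$ exceed the number of positions in both games, and give a vertex of priority $d$ the weight $(-N)^d$. In either game, a simple cycle has positive weight if its largest priority is even, and negative weight otherwise. By positional determinacy of parity games, Player 1 wins the parity objective exactly when the mean-payoff value is positive. So the parity winners agree. The number $N$ is used only in this proof, not in the construction of $G^\circ$. ∎

Consequently, OVPP optional-grabbing parity games are in UP ∩ coUP and are solvable in quasi-polynomial time, since ordinary parity games are [5, 3].
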